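\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{A Short Proof of EFX for Two Types of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz, Lindsay, Ritossa and Suzuki proved that indivisible chores of two types can be allocated among additive agents, in polynomial time, so that the outcome is envy-free up to any item (EFX). We give a short, self-contained proof. Two explicit inequalities select one agent, whose costs are used to measure every bundle. The algorithm then searches over a single integer, and the main step of its analysis is one swap of two chores. With a few more lines, the same choice of agent gives two other known results: EFX is compatible with Pareto optimality, and envy-freeness up to one item (EF1) is compatible with fractional Pareto optimality.
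\end{abstract}

\section{Introduction}

When unpleasant tasks cannot be split, some envy among the people who share them may be unavoidable. One therefore asks that the envy be small. \emph{Envy-freeness up to one item (EF1)} asks that an agent stop being envious after dropping a suitable chore of her own. \emph{Envy-freeness up to any item (EFX)} asks the same whichever chore she drops.

Aziz, Lindsay, Ritossa and Suzuki~\cite{ALRS} showed that EFX allocations exist, and can be computed in polynomial time, when the chores are copies of two items. The number two is best possible, since He and Tao~\cite{HT} found instances with three chore types and no EFX allocation. It is thus worth having a proof of the positive result that can be checked at a glance.

We know of two earlier proofs. The original one extends a partial allocation by two update rules. It needs seven lemmas and a nested case analysis to find a start from which the rules never get stuck. The recent proof of Davidiuk, Dementiev and Ignatiev~\cite{DDI} also gives \emph{Pareto optimality (PO)}. It follows a path of greedily built allocations, along which a distinguished agent, the \emph{pivot}, keeps changing. Its central crossing lemma constructs an injection between the possible steps of two greedy runs. A separate endpoint lemma handles the changes of pivot and the end of the path.

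\subsection*{Contributions}

Our main contribution is a simpler proof of the EFX theorem of~\cite{ALRS}, including its polynomial running time (Theorem~\ref{thm:efx}). The proof consists of Lemma~\ref{lem:pivot} and Section~\ref{sec:efx}, and it relies on no outside result. It uses the candidate allocations and the stopping test of~\cite{DDI}. Two observations remove the hard parts of their analysis.
\begin{itemize}
\item \emph{The pivot can be fixed in advance}, by two inequalities that are symmetric in the chore types. This disposes of the search over pivots and of the endpoint lemma. It also disposes of the counting condition used in~\cite{DDI} to decide which type is allocated first.
\item \emph{The two greedy runs need not be compared step by step.} The greedy rule maximizes the smallest load, so a lower bound on that load needs only one witness. Swapping two chores in the last rejected candidate provides it. This replaces the injection.
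\end{itemize}
Table~\ref{table:summary} compares the three proofs. Our allocation is still PO (Corollary~\ref{cor:po}). The same pivot also shortens the proof of the other existence theorem of~\cite{ALRS}, on EF1 and \emph{fractional Pareto optimality (fPO)} (Theorem~\ref{thm:ef1}).

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Proof & Construction & Main step of the analysis\\
\midrule
Aziz et al.~\cite{ALRS} & case-dependent start, two rules & some rule applies, case by case\\
Davidiuk et al.~\cite{DDI} & two parameters, moving pivot & injection and endpoint lemma\\
This paper & one parameter, fixed pivot & one swap\\
\bottomrule
\end{tabular}
\caption{Proofs that EFX allocations exist for two chore types.}
\label{table:summary}
\end{table}

\section{Related Work}

EF1 was formulated by Budish~\cite{Bud}, and EFX by Caragiannis et al.~\cite{CKM}. For two types of goods, Gorantla, Marwaha and Velusamy~\cite{GMV} proved that EFX allocations exist, and Davidiuk et al.~\cite{DDIS} added PO for positive values. Song~\cite{Song} recently obtained EFX for three types of goods. For chores, Garg, Murhekar and Qin~\cite{GMQ} extended EF1 and PO for two types to agents with unequal weights. Mahara~\cite{Mah} proved that EF1 and fPO allocations exist for all additive costs.

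We borrow from the two closest papers as follows. Our pivot is an explicit variant of the \emph{split-agent} that Aziz et al.~\cite{ALRS} use for EF1 and fPO, though not for EFX. Measuring all bundles by that agent's costs is their idea, akin to the price-based envy of Barman, Krishnamurthy and Vaish~\cite{BKV}. Algorithm~\ref{alg:ef1} is essentially their transfer procedure.

The candidates in Section~\ref{sec:efx} form one segment of the path of Davidiuk, Dementiev and Ignatiev~\cite{DDI}, and our stopping test is the property they call \emph{proper}. The EFX check for agents who hold a type $A$ chore follows their Lemma~4.1, and the PO argument is their Proposition~3.1. All borrowed steps are proved below.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ indivisible chores. Agent $i$ has an additive cost function $c_i\ge 0$, the negative of her valuation.

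\begin{definition}
An instance has \emph{two chore types} if $M$ is the disjoint union of sets $A$ and $B$ such that each agent has one cost for all chores in $A$ and one cost for all chores in $B$. We write $a=|A|$ and $b=|B|$.
\end{definition}

\noindent\textbf{Allocation:} An allocation $X=(X_1,\dots,X_n)$ assigns every chore to exactly one agent. We write $X_i=(\alpha_i,\beta_i)$ if agent $i$ holds $\alpha_i$ chores of type $A$ and $\beta_i$ of type $B$. A \emph{fractional} allocation also assigns everything, but may split chores.

\medskip
\noindent\textbf{Fairness Notions:} An allocation $X$ is \emph{EFX} if $c_i(X_i\setminus e)\le c_i(X_k)$ for all agents $i,k$ and every $e\in X_i$ with $c_i(e)>0$. It is \emph{EF1} if, for all $i,k$ with $X_i\ne\emptyset$, this inequality holds for some $e\in X_i$.

\medskip
\noindent\textbf{Efficiency Notions:} An allocation is \emph{PO} if no allocation lowers one agent's cost without raising another's. It is \emph{fPO} if no fractional allocation does so. Any allocation that minimizes a positively weighted sum of the costs over all fractional allocations is fPO.

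\medskip
Zero costs are easy, as noted in~\cite{ALRS}. Suppose that some agent has cost zero for one type, say $A$, and give her all of $A$. If some agent has cost zero for $B$, give that agent all of $B$, so that nobody bears any cost. Otherwise spread $B$ as evenly as possible. Then only type $B$ chores cost their holders anything, and an agent who drops one has no more of them than anyone else. The total cost is also minimum once each agent's cost for type $B$ is scaled to $1$. In both cases the allocation is EFX, EF1 and fPO.

From now on all costs are positive. Scaling an agent's costs affects none of our notions, so after scaling and sorting we have
\[
c_i(\alpha,\beta)=\alpha+r_i\beta,\qquad r_1\ge r_2\ge\dots\ge r_n>0 .
\]
\emph{Exchanging the types} swaps $a$ with $b$, replaces each $r_i$ by $1/r_i$, and reverses the order of the agents.

\section{EF1+fPO}
\label{sec:ef1}

This section chooses the pivot and gives a first application. Only the first subsection is needed for EFX.

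\subsection*{Choosing a Pivot}

Think of the agents before $h$ as sharing $A$, and those after $h$ as sharing $B$. We want an agent $h$ who, whichever group she joins, finds its rounded-down share no worse than that of the other group.

\begin{definition}
Agent $h$ is a \emph{pivot} if
\begin{align}
\fl{\frac{a}{h-1}}&\ge r_h\fl{\frac{b}{n-h+1}} &&\text{or } h=1,\text{ and}\tag{P1}\label{P1}\\
\fl{\frac{a}{h}}&\le r_h\fl{\frac{b}{n-h}} &&\text{or } h=n.\tag{P2}\label{P2}
\end{align}
\end{definition}

\begin{lemma}\label{lem:pivot}
A pivot exists, and she remains a pivot when the types are exchanged.
\end{lemma}
\begin{proof}
Let $h$ be the first agent who satisfies \eqref{P2}; there is one, as agent $n$ does. If $h>1$, then \eqref{P2} fails for $h-1$, and together with $r_{h-1}\ge r_h$ this gives \eqref{P1} for $h$. Exchanging the types moves this agent to position $n+1-h$ and turns each condition into the other.
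\end{proof}

Fix a pivot $h$, and put
\[
\rho=r_h,\qquad t=\fl{\frac{b}{n-h+1}}.
\]
The \emph{load} of agent $i$ in $X$ is $c_h(X_i)=\alpha_i+\rho\beta_i$. We write $L(X)$ for the smallest load in $X$.

\subsection*{Algorithm for EF1+fPO}

The pivot \emph{serves} an agent $k<h$ by handing her a type $A$ chore, and an agent $k>h$ by handing her a type $B$ chore.

\begin{algorithm}[h]
\caption{Transfers from the pivot}\label{alg:ef1}
\DontPrintSemicolon
Give all chores to $h$\;
\While{$X_h\neq\emptyset$ and $c_h(X_h\setminus e)>L(X)$ for every $e\in X_h$}{
  $h$ serves an agent of smallest load for whom she has the required type\;
}
\Return $X$\;
\end{algorithm}

\begin{theorem}[Aziz et al.~\cite{ALRS}]\label{thm:ef1}
Every instance with two chore types has an EF1 and fPO allocation, and one can be computed in polynomial time.
\end{theorem}
\begin{proof}
We first check that a transfer is possible whenever the loop condition holds. Let $k$ have the smallest load, so $k\ne h$, and suppose that $k$ cannot be served. By symmetry assume $k<h$. Then all of $A$ has been spread evenly over agents $1,\dots,h-1$, so $L(X)\ge\rho t$ by \eqref{P1}. The pivot holds only type $B$ chores and her load exceeds $L(X)$, so $\beta_h>t$. Some agent among $h,\dots,n$ holds at most $t$ chores. She therefore comes after $h$, also has the smallest load, and can be served. Thus the algorithm ends after at most $m$ transfers.

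By the loop condition, $L(X)$ never decreases. So each agent $i\ne h$ with a nonempty bundle has load at most the final $L(X)$ once her last chore is removed. The pivot has such a chore too, because the loop has ended. Hence $X$ is EF1 if everybody uses $c_h$.

Now let $\tilde c_i=c_i$ for $i\le h$ and $\tilde c_i=(\rho/r_i)c_i$ for $i>h$. Then $\tilde c_i\ge c_h$ on every chore, with equality on the chores in $X_i$. It follows that $X$ is EF1 for the true costs. It also follows that $X$ minimizes $\sum_i\tilde c_i(X_i)$ over all fractional allocations, so $X$ is fPO.
\end{proof}

\section{EFX}
\label{sec:efx}

We now turn to the main theorem.

\begin{theorem}[Aziz et al.~\cite{ALRS}]\label{thm:efx}
Every instance with two chore types has an EFX allocation, and one can be computed in polynomial time.
\end{theorem}

By Lemma~\ref{lem:pivot} we may exchange the types if necessary, so we assume that $\rho\ge1$.

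\subsection{Allocation algorithm}

Call an agent $i>h$ \emph{overloaded} if $\alpha_i\ge r_i$, that is, if her type $A$ chores together cost her at least as much as one type $B$ chore. Algorithm~\ref{alg:efx} lowers the pivot's number of type $B$ chores until nobody is overloaded.

\begin{algorithm}[h]
\caption{EFX with a fixed pivot}\label{alg:efx}
\DontPrintSemicolon
\For{$y=t,t-1,\dots,0$}{
  Start from empty bundles, and give $y$ type $B$ chores to $h$\;
  Deal the rest of $B$ round-robin, in the order $n,n-1,\dots,h+1$\;
  Give out $A$ one chore at a time, each to an agent of smallest load, breaking ties towards the smallest index\;
  \lIf{nobody is overloaded in the resulting allocation $X^y$}{\Return $X^y$}
}
\end{algorithm}

Note that $(n-h)t\le b-t\le(n-h)(t+1)$. So every agent after $h$ holds at least $t$ type $B$ chores in each candidate $X^y$, and at most $t+1$ in $X^t$.

\begin{example}
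Let $(r_1,r_2,r_3)=(4,2,\frac12)$, $a=11$ and $b=5$. Then $h=2$ and $t=2$. Agent $3$ is overloaded in $X^2=((7,0),(3,2),(1,3))$, and the algorithm returns $X^1=((7,0),(4,1),(0,4))$.
\end{example}

\subsection{Correctness}

\begin{lemma}\label{lem:stop}
Algorithm~\ref{alg:efx} returns an allocation.
\end{lemma}
\begin{proof}
If $h=n$, then $t=b$ and the first candidate is returned. Otherwise consider the construction of $X^0$. At every moment one of the agents $1,\dots,h$ has load at most $\fl{a/h}$, while each later agent has load at least $\rho\fl{b/(n-h)}$ once $B$ is dealt. By \eqref{P2} and the tie-breaking rule, no later agent receives a type $A$ chore. So nobody is overloaded in $X^0$.
\end{proof}

We next record two standard properties of the greedy rule.

\begin{lemma}\label{lem:greedy}
Let $X$ be any candidate.
\begin{enumerate}
\item[(a)] If $\alpha_i>0$, then $c_h(X_i)-1\le L(X)$.
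\item[(b)] If an allocation $Y$ distributes $B$ as $X$ does, then $L(Y)\le L(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Agent $i$ had the smallest load just before her last type $A$ chore, and loads only grow. This gives (a). If $L(Y)>L(X)$, then by (a) nobody has fewer type $A$ chores in $Y$ than in $X$, while an agent of smallest load in $X$ has more. This is impossible.
\end{proof}

The key step is a lower bound on the smallest load. It will protect the agents who hold only type $B$ chores.

\begin{lemma}\label{lem:swap}
The returned allocation $X=X^y$ satisfies $L(X)\ge r_i+\rho(\beta_i-2)$ for all $i\ge h$.
\end{lemma}
\begin{proof}
Suppose first that $y=t$. Agents $h,\dots,n$ have load at least $\rho t$ from type $B$ alone. By \eqref{P1}, spreading $A$ evenly over the earlier agents, if there are any, would give them load at least $\rho t$ as well. So $L(X)\ge\rho t$ by Lemma~\ref{lem:greedy}(b). This suffices, since $r_i\le\rho$ and $\beta_i\le t+1$.

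Now suppose that $y<t$, so that some agent $k>h$ is overloaded in $X^{y+1}$. Let $j$ be next in line in the round-robin of $X^{y+1}$. In that allocation, agents $h+1,\dots,j$ hold the same number $s\ge t$ of type $B$ chores, and later agents hold $s+1$. Put
\[
W=r_j+\rho s .
\]
The load of $k$ is at least $r_k+\rho s\ge W$ if $k\le j$, and at least $\rho(s+1)\ge W$ if $k>j$. Since $k$ holds a type $A$ chore, Lemma~\ref{lem:greedy}(a) shows that every load in $X^{y+1}$ is at least $W-1$.

In $X^{y+1}$, let the pivot take one type $A$ chore from $k$ and give one type $B$ chore to $j$. The pivot's load is then at least $W-\rho$. Every other load, including that of $k$, is at least $W-1\ge W-\rho$. The type $B$ chores are now distributed as in $X$, so Lemma~\ref{lem:greedy}(b) gives
\[
L(X)\ge W-\rho=r_j+\rho(s-1).
\]
This proves the lemma for $i\ge j$, where $\beta_i=s+1$ and $r_i\le r_j$. It also proves it for $h\le i<j$, where $\beta_i\le s$ and $r_i\le\rho$.
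\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efx}]
We sort the agents, find a pivot with at most $n$ tests, and build at most $b+1$ candidates. This takes polynomial time. Let $X$ be the returned allocation, and fix agents $i$ and $k$ with $X_i\ne\emptyset$. It is enough to show that $i$ does not envy $k$ after dropping her cheapest chore.

If $i\le h$ and $\alpha_i>0$, that chore costs $1$, because $r_i\ge\rho\ge1$. Either $i=h$ or $\beta_i=0$, so Lemma~\ref{lem:greedy}(a) gives
\[
c_i(X_i)-1=c_h(X_i)-1\le c_h(X_k)\le c_i(X_k).
\]

In all other cases $i\ge h$, so $r_i\le\rho$. Moreover, if $\alpha_i>0$, then $i>h$ and $1\le\alpha_i<r_i$, so her cheapest chore has type $A$. Her remaining cost is therefore $x+r_iu$, where
\[
(x,u)=\begin{cases}(\alpha_i-1,\ \beta_i)&\text{if }\alpha_i>0,\\ (r_i,\ \beta_i-2)&\text{if }\alpha_i=0.\end{cases}
\]
Either way $u$ is an integer and $x\le r_i$. By Lemma~\ref{lem:greedy}(a) or Lemma~\ref{lem:swap} respectively,
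\[
x+\rho u\le L(X)\le\alpha_k+\rho\beta_k .
\]
If $\beta_k\le u$, subtracting $(\rho-r_i)u\ge(\rho-r_i)\beta_k$ yields $x+r_iu\le c_i(X_k)$. If $\beta_k>u$, then $x+r_iu\le r_i(u+1)\le r_i\beta_k\le c_i(X_k)$. Hence $X$ is EFX.
\end{proof}

The simplification costs nothing in efficiency: we also recover the EFX and PO existence theorem of~\cite{DDI}.

\begin{corollary}\label{cor:po}
The allocation $X$ returned by Algorithm~\ref{alg:efx} is PO.
\end{corollary}
\begin{proof}
Let $Y$ be an allocation with $c_i(Y_i)\le c_i(X_i)$ for all $i$, and let $Y_i$ contain $\beta_i'$ type $B$ chores. For $i<h$ we have $\beta'_i\ge0=\beta_i$. For $i>h$ we have $c_i(X_i)<r_i(\beta_i+1)$, so $\beta'_i\le\beta_i$. Both allocations have the same total load, and hence
\[
\sum_i\bigl(c_i(Y_i)-c_i(X_i)\bigr)=\sum_i(r_i-\rho)(\beta'_i-\beta_i)\ge0 .
\]
So no agent is strictly better off in $Y$.
\end{proof}

\section{Discussion}

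For two chore types, one explicitly chosen agent supplies a cost function that serves for both EF1+fPO and EFX+PO. Once she is fixed, EFX follows from the max-min property of the greedy rule and a single swap. We have not revisited the dynamic program of~\cite{ALRS} for deciding whether an envy-free allocation exists. Nor have we pursued the quasilinear running time of~\cite{DDI} or their result for mixed goods and chores. The counterexample of~\cite{HT} rules out an extension to three chore types. It would be interesting to know whether a similar swap helps for personalized bi-valued costs, where each agent divides the chores into two classes in her own way.

\end{document}
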